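\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\EZ}{\mathbb E_{\mathcal Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\operatorname{La}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\title[An Exact Bound for Diamond-Free Families]{An Exact Bound for Diamond-Free Families in Three Layers}
\author{Claude}
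\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Tompkins's diamond-free families over large finite fields are asymptotically optimal in the three middle layers, given their density of $3$-chains. Put $\Delta(t)=\prod_{i\ge1}(1-t^i)$ and let $t>0$ be sufficiently small. If a random maximal chain meets a diamond-free family in these layers three times with probability $t\Delta(t)$, then the family has at most
\[
\left(2+\frac{t(1-2t-t^2+t^3)}{(1-t)^2(1-t^2)}\,\Delta(t)+o(1)\right)\binom n{\lfloor n/2\rfloor}
\]
members. This bound is attained if and only if $1/t$ is a prime power. Our range does not include $t=1/4$, the case that gives the best known lower bound for the unrestricted diamond problem.
\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\dots,n\}$. A family $\cF\subseteq 2^{[n]}$ contains a weak copy of a finite poset $P$ if it has distinct members $A_p$, $p\in P$, with $A_p\subset A_q$ whenever $p<q$. The largest size of a family with no such copy is denoted by $\La(n,P)$. We study the diamond $Q_2$, so the forbidden configuration consists of four distinct sets with $B\subset X\subset C$ and $B\subset Y\subset C$.

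The function $\La(n,P)$ was introduced by Katona and Tarj\'an~\cite{KatonaTarjan}. Bukh~\cite{Bukh} and Griggs and Lu~\cite{GriggsLu} conjectured that a union of consecutive middle layers is always asymptotically optimal. Ellis, Ivan and Leader~\cite{EllisIvanLeader} found counterexamples by labelling the ground set with vectors over a finite field, and Tompkins~\cite{Tompkins} then showed that the diamond is itself a counterexample. With $k=\lfloor n/2\rfloor$, he labels $[n]$ at random by vectors of $\F_q^k$ and takes the independent $(k-1)$-sets, the dependent $k$-sets, and the $(k+1)$-sets whose rank differs from $k-1$. For $q=4$ this family has about $2.147908\binom nk$ members. It is natural to ask whether finite fields are merely a convenient source of examples, or whether the extremal problem forces them. We prove that in one range of the problem it does force them.

Call $\cF$ a \emph{three-layer family} if its members have sizes $k-1$, $k$ or $k+1$. For a uniformly random maximal chain $\mathcal C$ in $2^{[n]}$, put
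\[
\tau(\cF)=\Pr(|\cF\cap\mathcal C|=3),\qquad \nu(\cF)=\E\,(2-|\cF\cap\mathcal C|)_+ .
\]
Then $|\cF|=(2+\tau(\cF)-\nu(\cF)+o(1))\binom nk$. Thus $\tau$ is the gain over two full layers and $\nu$ is the loss, and the three-layer diamond problem asks how much loss a given gain requires. Define
\[
\Delta(t)=\prod_{i=1}^\infty(1-t^i),\qquad \tau_t=t\Delta(t),\qquad
\nu_t=\frac{t^3(1+t-t^2)}{(1-t)^2(1-t^2)}\,\Delta(t).
\]
Every sufficiently small positive number has the form $\tau_t$. Our main results are as follows.

\begin{theorem}\label{thmMain}
There is a constant $t_0>0$ such that the following holds for each fixed $t\in(0,t_0)$. If $\cF$ is a diamond-free three-layer family with $\tau(\cF)\ge\tau_t-o(1)$, then $\nu(\cF)\ge\nu_t-o(1)$. In particular, if $\tau(\cF)=\tau_t+o(1)$, then
\[
|\cF|\le(2+\tau_t-\nu_t+o(1))\binom n{\lfloor n/2\rfloor}.
\]
\end{theorem}

\begin{theorem}\label{thmEquality}
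Let $t\in(0,t_0)$. There is a sequence of diamond-free three-layer families with $n\to\infty$, $\tau\to\tau_t$ and $\nu\to\nu_t$ if and only if $1/t$ is a prime power.
\end{theorem}

The families attaining the bound at $t=1/q$ are those of Tompkins. For the converse, we recover a projective space of order $1/t$ from any extremal sequence.

\begin{corollary}\label{corAlgebraic}
The set of limit points of $(\tau(\cF),\nu(\cF))$, over diamond-free three-layer families as $n\to\infty$, is not semialgebraic.
\end{corollary}

Consequently no semidefinite relaxation of fixed size, such as a flag algebra calculation on subcubes of bounded dimension, describes this set.

The earlier upper bounds for the diamond do not match any known construction. For arbitrary families, Gr\'osz, Methuku and Tompkins~\cite{GroszMethukuTompkins} obtained the coefficient $(3+\sqrt2)/2$. For three layers, Manske and Shen~\cite{ManskeShen} obtained $1+2/\sqrt3$, which Balogh, Hu, Lidick\'y and Liu~\cite{BaloghHuLidickyLiu} lowered to $2.15121$ with flag algebras. The closest exact result we know of is due to van der Pol, Walsh and Wigal~\cite{PolWalshWigal}, who showed that the daisy-free hypergraphs of~\cite{EllisIvanLeader} are optimal among basis families of matroids. We assume no matroid structure, and most of our work goes into showing that departing from it does not help.

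We stress that we do not determine $\La(n,Q_2)$ or improve the bounds on it. Our theorems concern three layers, and our $t_0$ is much smaller than $1/4$.

In the proof we treat the $k$-sets outside $\cF$ as if they were the bases of a matroid. To each we attach a bipartite graph, which in Tompkins's families is the zero pattern of the matrix expressing the other labels in that basis. Edges of these graphs count $3$-chains. Paths with three edges and $4$-cycles force losses. Copies of $K_{j,j}$ produce sets of ``corank $j$'', and since these occupy disjoint parts of the middle layer, they limit the number of bases. This is the source of the infinite product. All these subgraphs satisfy Sidorenko's inequality. The remaining errors are at most a positive power of $t$ times the slack in the main terms.

\section{Proof of Theorem~\ref{thmMain}}

Fix a small $t>0$ and a diamond-free family $\cF=\cL\cup\cM\cup\cU$, with parts in layers $k-1,k,k+1$. Let $\cZ$ be the family of $k$-sets outside $\cM$. Implied constants are absolute, and $A\lesssim B$ means $A\le O(B)+o(1)$. Here $o(1)$ refers to $n\to\infty$ with $t$ and the number of sampled elements fixed. We suppress additive $o(1)$ terms, including those caused by coincidences among sampled elements. We use the hypothesis on $\cF$ in the following form.
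\begin{equation}\label{eqD}
\text{If $B\in\cL$ and $B+x+y\in\cU$, then $B+x\in\cZ$ or $B+y\in\cZ$.}
\end{equation}

For a $k$-set $X$, let $a(X)$ be the proportion of $x\in X$ with $X-x\in\cL$, and let $b(X)$ be the proportion of $y\notin X$ with $X+y\in\cU$. Put $\alpha=1-a$ and $\beta=1-b$. Taking expectations over a uniform $k$-set, and writing $\EZ f=\E[\one_{\cZ}f]$, we have
\[
\tau=\E[\one_{\cM}ab],\qquad \nu=\E[\one_{\cM}\alpha\beta]+\delta,\qquad\text{where }\delta=\EZ(\alpha+\beta).
\]
Since $\alpha\beta=ab+(1-a-b)$ and $(1-a-b)_+\le(\alpha+\beta)/2$,
\begin{equation}\label{eqSplit}
\nu\ge\nu_1+\nu_2+\delta/2,\qquad \nu_1=\E[\one_{\cM}\min(\alpha\beta,ab)],\quad \nu_2=\E(1-a-b)_+.
\end{equation}

Let $Z\in\cZ$. We call the elements of $Z$ its \emph{rows}, the other elements its \emph{columns}, and both its \emph{lines}. An entry $(x,y)$ is \emph{null} if $Z-x+y\in\cM$, and is a \emph{pivot} otherwise. A \emph{block} is a pair $(I,J)$ of a set of rows and a set of columns all of whose entries are null. A \emph{defect} is a pair $(Z,Y)$ with $Z\in\cZ$ and $Y\notin\cF$, where $Y$ has the form $Z-x$ or $Z+y$. Each of our statements has a dual, in which rows and columns, and $\cL$ and $\cU$, are interchanged.

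The first lemma imitates a step of Gaussian elimination.

\begin{lemma}\label{lemPivot}
Let $(I,J)$ be a block of $Z\in\cZ$, let $(x,y)$ be a pivot, and put $Z'=Z-x+y$.
\begin{enumerate}
\item If $x\in I$, then $(I-x+y,J)$ is a block of $Z'$, unless $(Z,Z+y')$ or $(Z'-x'+y',Z-x-x'+y')$ is a defect for some $x'\in I-x$, $y'\in J$.
\item If $y\in J$, then $(I,J-y+x)$ is a block of $Z'$, unless $(Z,Z-x')$ or $(Z'-x'+y',Z-x'+y+y')$ is a defect for some $x'\in I$, $y'\in J-y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the entry $(y,y')$ of $Z'$ is null because $Z'-y+y'=Z-x+y'$. Suppose there is no defect of the stated kinds. Then $Z+y'\in\cU$, while $Z-x+y'$ and $Z-x'+y'$ lie in $\cM$. So $Z-x-x'+y'\notin\cL$ by~\eqref{eqD}, and hence $Z'-x'+y'\in\cM$. Part (2) is dual.
\end{proof}

Let $W=W_Z$ be the bipartite graph of null entries $(x,y)$ with $Z-x\in\cL$ and $Z+y\in\cU$. Write $e$ for its density and $r(x),r(y)$ for its normalized degrees. By~\eqref{eqD}, edges of the graphs $W_Z$ correspond bijectively to $3$-chains $Z-x\subset X\subset Z+y$ in $\cF$, where $X=Z-x+y$. So $\tau=\EZ e$. Also by~\eqref{eqD}, such an edge satisfies
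\begin{equation}\label{eqDegrees}
\beta(X)\ge r(x),\qquad \alpha(X)\ge r(y).
\end{equation}

For a set $I$ of rows, let $N(I)$ be the proportion of columns that are null in all of them, and define $N(J)$ dually. A row $x$ is \emph{good} if $Z-x\in\cL$ and $N(x)\le5t$. Good columns are defined dually, and other lines are \emph{bad}. Let $V\subseteq W$ be the graph of null entries in a good row and a good column. Write $e_0$ for its density, and $d(I)$, $d(J)$ for the proportions of common neighbours in $V$. These are at most $5t$ for nonempty $I$ and $J$.

With $x,x',y,y'$ random rows and columns of $Z$, define
\begin{align*}
\Phi(Z)&=\E[W(x,y)r(x)r(y)]-t^3-3t^2(e-t),\\
\Psi(Z)&=\E\,d(x,x')^2-t^4-4t^3(e_0-t).
\end{align*}
Note that $\E\,d(x,x')^2$ is the density of $4$-cycles in $V$. Put $\Theta=\alpha+\beta+\Phi+\Psi$ and
\[
S=\EZ\Theta=\delta+\EZ(\Phi+\Psi).
\]
This is the slack against which all errors will be measured.

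\begin{lemma}\label{lemEstimates}
For every $Z\in\cZ$ we have $\Phi\ge0$ and
\begin{equation}\label{eqPsi}
\Psi=\E(d(x,x')-t^2)^2+2t^2\,\E(d(y)-t)^2.
\end{equation}
Moreover, the following estimates and their duals hold.
\begin{enumerate}
\item[(a)] $e-e_0\lesssim t^{-2}\Theta$.
\item[(b)] $\Pr(x\text{ is bad})\lesssim t^{-3}\Theta$ and $\Pr(N(x)>\sqrt t)\lesssim t^{-9/4}\Theta$.
\item[(c)] $\Pr(x\text{ is bad, } y,y'\text{ are good, and }(x,y),(x,y')\text{ are null})\lesssim t^{-3/2}\Theta$.
\item[(d)] $\E(d(x_1,\dots,x_i)-t^i)^2\lesssim t^{i-2}\Psi$ for $i=2,3,4$.
\item[(e)] $\Pr(N(x,x')>t^{3/2})\lesssim t^{-3}\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an edge of $W$ we have $r(x)r(y)+t^3/r(y)\ge2t^{3/2}r(x)^{1/2}$, and $\E[W(x,y)/r(y)]\le1$. Hence $\Phi\ge t^3\,\E\psi(r(x)/t)$, where
\[
\psi(z)=2z^{3/2}-3z+1=(\sqrt z-1)^2(2\sqrt z+1).
\]
So $\Phi\ge0$. Since $\psi(z)\ge z^{3/2}/2$ for $z\ge4$, we also get
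\begin{equation}\label{eqHeavy}
\E[r(x)^{3/2}\one(r(x)>4t)]\le2t^{-3/2}\Phi.
\end{equation}
If $Z-x\in\cL$, then $N(x)\le r(x)+\beta$. A bad row therefore has $Z-x\notin\cL$, or $r(x)>4t$, or else $r(x)\le4t$ and $\beta>t$. By~\eqref{eqHeavy}, rows of these three kinds contribute at most $0$, $O(t^{-2}\Phi)$ and $4\beta$ to (a). They contribute at most $\alpha$, $O(t^{-3}\Phi)$ and $\beta/t$ to the first part of (b), and at most $\alpha$, $2t^{-3/2}\Phi$ and $16t\beta$ to (c). For the rest of (b), note that $N(x)>\sqrt t$ forces $Z-x\notin\cL$, or $r(x)>\sqrt t/2$, or $\beta>\sqrt t/2$.

Identity~\eqref{eqPsi} follows by expanding, since $\E\,d(x,x')=\E\,d(y)^2$. For (d), convexity gives
\[
\E\,d(x_1,\dots,x_i)=\E\,d(y)^i\ge t^i+it^{i-1}(e_0-t).
\]
Since $d(y,y')\le5t$, Taylor's theorem at $t^2$ and the dual of~\eqref{eqPsi} give
\begin{align*}
\E\,d(x_1,\dots,x_i)^2&=\E\,d(y,y')^i\\
&\le t^{2i}+it^{2i-2}\bigl(2t(e_0-t)+\E(d(x)-t)^2\bigr)+O(t^{i-2}\Psi).
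\end{align*}
The terms in $e_0-t$ cancel on expanding the square in (d), and the estimate follows.

For (e), we may assume by (b) that $x,x'$ are good. Then $N(x,x')-d(x,x')$ is the proportion of bad columns that are null in both rows. Apply Markov's inequality to this using the dual of (c), and Chebyshev's inequality to $d(x,x')$ using~\eqref{eqPsi}.
\end{proof}

We need the case of Sidorenko's inequality proved by Conlon, Fox and Sudakov~\cite{ConlonFoxSudakov}. As our graphs have two distinguished sides, we include an entropy proof in the style of Li and Szegedy~\cite{LiSzegedy}.

\begin{lemma}\label{lemSidorenko}
Let $\Gamma$ be a connected bipartite graph with $m\ge1$ edges, in which some row vertex $x$ is adjacent to every column vertex. A random map from $\Gamma$ to $V$ respecting the two sides is a homomorphism with probability at least $e_0^m$.
\end{lemma}

\begin{proof}
Assume $e_0>0$, put $\lambda=\log(1/e_0)$, and let $D$ denote relative entropy with respect to the uniform distribution. Choose $x$ as the row of a uniform edge of $V$, and choose the column vertices $y_1,y_2,\dots$ as independent uniform neighbours of $x$. For $i\ge1$,
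\[
D(x,y_1,\dots,y_i)=D(x)+i(\lambda-D(x))\le i\lambda.
\]
Choose each further row vertex independently from the conditional law of $x$ given the neighbours of that vertex. If there are $i$ such neighbours, this adds at most $i\lambda$ to $D$. The result is a random homomorphism with $D\le m\lambda$, so the homomorphisms have density at least $\exp(-m\lambda)$.
\end{proof}

Define
\begin{gather*}
G_1(z)=\frac{z^3}{(1-z)^2},\qquad G_2(z)=\frac{z^4}{(1-z)^2(1-z^2)},\\
H(z)=\frac1{\Delta(z)}=\sum_{j\ge0}\frac{z^{j^2}}{\prod_{i=1}^j(1-z^i)^2}.
\end{gather*}
The last equality is the Durfee square identity~\cite{Andrews}. For a power series $f$, write $\ell_f(z)=f(t)+f'(t)(z-t)$. If $f$ has nonnegative coefficients, then $f(e_0)\ge\ell_f(e_0)$.

\begin{proposition}\label{propPaths}
We have $\nu_1\ge\EZ[\ell_{G_1}(e_0)+3t^2(e-e_0)+\Phi]$.
\end{proposition}

\begin{proof}
By the correspondence with $3$-chains and~\eqref{eqDegrees},
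\[
\nu_1\ge\EZ\left[W(x,y)\min\left(1,\frac{r(x)r(y)}{(1-r(x))(1-r(y))}\right)\right].
\]
The minimum is at least $r(x)r(y)$. On an edge of $V$ it exceeds this by at least $\sum d(x)^id(y)^j$, summed over $i,j\ge1$ with $i+j>2$. Lemma~\ref{lemSidorenko} gives $\E[V(x,y)d(x)^id(y)^j]\ge e_0^{i+j+1}$, and these powers sum to $G_1(e_0)-e_0^3$. Bound this by its tangent and use the definition of $\Phi$.
\end{proof}

Two simple devices will be used repeatedly. Sample a uniform $k$-set $Z$ and some of its rows and columns. If we exchange prescribed sampled rows for sampled columns, then the new set is again uniform, and the sampled elements are again random lines of it. In particular, any prescribed pair of sets obtained from the sample is a defect with probability at most $\delta$. Next, suppose that an event does not depend on some sampled element, and that we also require this element to be joined in $V_Z$ to another sampled element. The extra requirement multiplies our bound on the probability by $5t$. We call this \emph{integrating out} the element. In the same way, being null in a line with $N\le\sqrt t$ gives a factor $\sqrt t$.

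\begin{proposition}\label{propMass}
We have $1\ge\EZ\,\ell_H(e_0)-O(t^{-9/4}S)$.
\end{proposition}

\begin{proof}
Put $\theta=\sqrt t$ and $\Lambda=t^{-9/4}S$. Call a line \emph{light} if $N\le\theta$, so that good lines are light. A prescribed defect has probability at most $\Lambda$. By Lemma~\ref{lemEstimates}(b), the event that a prescribed set lies in $\cZ$ and a prescribed line of it is not light has probability $O(\Lambda)$.

The \emph{neighbours} of a $k$-set $X$ are the sets $X-u+v$. Starting from $\cZ$, repeatedly delete a set with less than $1/5$ of its neighbours in the current family, and let $\cD_0$ be what remains. For $j\ge1$, let $p_j(X)$ be the proportion of neighbours of $X$ in $\cD_{j-1}$, and put
\[
\cD_j=\{X\notin\cD_0:p_j(X)>4/5\}.
\]
By induction, the families $\cD_0,\cD_1,\dots$ are pairwise disjoint.

Let $\varepsilon_j$ be the probability that $Z\in\cZ$, that $j$ random rows $I$ and $j$ random columns $J$ are all light and form a block, and that $X=Z-I+J$ is not in $\cD_j$. We claim that
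\begin{equation}\label{eqDepth}
\varepsilon_j\lesssim10^{-j}\Lambda.
\end{equation}

Call $Z\in\cZ$ \emph{poor} if more than $1/10$ of its entries are null. At least $1/20$ of the rows of a poor set are not light, so poor sets have density $O(\Lambda)$. A deleted set that is not poor has at least $7/10$ of its neighbours deleted before it. Counting adjacent pairs of deleted sets, we get
\[
\tfrac7{10}(\#\text{deleted}-\#\text{poor})\le\tfrac12\,\#\text{deleted}.
\]
Thus $\varepsilon_0\lesssim\Lambda$.

Now let $j\ge1$, and suppose the event defining $\varepsilon_j$ occurs. At least $1/5$ of the neighbours of $X$ lie outside $\cD_{j-1}$. This is clear if $X\notin\cD_0$. If $X\in\cD_0$, then $X\notin\cM$, so $j\ge2$, and the neighbours of $X$ in $\cD_0$ suffice. Let $x\in I$ and $y\in J$ be the last sampled lines, and sample a new row $u$ and column $v$. With probability at least $1/5-2\theta\ge1/10$, both $(x,v)$ and $(u,y)$ are pivots and $X-u+v\notin\cD_{j-1}$.

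In the absence of defects we then argue as follows. By Lemma~\ref{lemPivot}(1), $(I-x+v,J)$ is a block of $Z'=Z-x+v$. The entry $(u,y)$ is a pivot of $Z'$. Otherwise we could apply the lemma to the block $(\{u,v\},\{y\})$ and the pivot $(v,x)$ of $Z'$, and find that $(u,y)$ is null in $Z$. By Lemma~\ref{lemPivot}(2), $(I-x+v,J-y+u)$ is a block of $Z''=Z'-u+y$. Also
\[
X-u+v=Z''-(I-x)+(J-y).
\]
So if the lines in $I-x$ and $J-y$ are light in $Z''$, the event defining $\varepsilon_{j-1}$ occurs at $Z''$. When $j\ge2$, the further row $v$ of $Z''$ is null in a light column, which gives a factor $\theta$.

We have excluded $O(j^2)$ defects and failures of lightness. Each depends on at most two elements of $I$, and the other elements of $I$ can be integrated out against the light column $y$ of $Z$. Therefore $\varepsilon_1\lesssim\Lambda$, and for $j\ge2$,
\[
\varepsilon_j\le10\theta\varepsilon_{j-1}+O(j^2\theta^{j-2}\Lambda).
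\]
This proves~\eqref{eqDepth}.

Next let $(I,J)$ span a copy of $K_{j,j}$ in $V$, where $j\ge1$, and put $X=Z-I+J$. We claim that
\begin{equation}\label{eqDescent}
p_j(X)\le(1-d(I))(1-d(J))+\rho_j,\qquad
\EZ[\one(K_{j,j})\rho_j]\lesssim9^{-j}\Lambda,
\end{equation}
for some $\rho_j\ge0$. By duality, it is enough to bound the probability that a new row $u$ is joined in $V$ to all of $J$ and $X-u+v\in\cD_{j-1}$, where $v$ is a new column.

If $(x,v)$ is a pivot for some $x\in I+u$, then, barring defects, $(I+u-x,J)$ is a block of $Z-x+v$ whose associated set is $X-u+v$. If there is no such pivot, then $(I+u,J+v)$ is a block of $Z$ with the same associated set. Since $\cD_{j-1}$ is disjoint from $\cD_j$ and $\cD_{j+1}$, we must encounter a defect, a line that is not light, or one of the events defining $\varepsilon_j$ and $\varepsilon_{j+1}$. Integrating out unused rows as before, the total probability is
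\[
O\bigl(j\varepsilon_j+\varepsilon_{j+1}+j^3\theta^{\max(j-2,0)}\Lambda\bigr),
\]
which proves~\eqref{eqDescent}.

Finally, sample rows $x_1,\dots,x_j$ and columns $y_1,\dots,y_j$ of a uniform $k$-set $Z=X_0$. Let $I_i,J_i$ consist of the first $i$ of each, and put $X_i=Z-I_i+J_i$. Reading the sample backwards from $X_j$ gives
\[
\Pr(X_j\in\cD_j)=\E\left[\one(Z\in\cD_0)\prod_{i=1}^j\frac{\one(X_i\in\cD_i)}{p_i(X_i)}\right].
\]
Restrict this expectation to samples spanning a $K_{j,j}$ in $V$. Each $q_i=(1-d(I_i))(1-d(J_i))$ is at least $1/2$, so $1/p_i(X_i)\ge(1-2\rho_i)/q_i$. For the errors at index $i$, use~\eqref{eqDepth} and~\eqref{eqDescent} and integrate out the later rows. We obtain
\[
\Pr(X_j\in\cD_j)\ge\EZ\left[\one(K_{j,j})\prod_{i=1}^j\frac1{q_i}\right]-O\left(2^j\sum_{i=0}^j(5t)^{j-i}9^{-i}\Lambda\right).
\]
The error is $O(4^{-j}\Lambda)$. Expand each $1/q_i$ as a product of two geometric series. Every resulting term is the density in $V$ of a graph in which $x_1$ is adjacent to all column vertices. By Lemma~\ref{lemSidorenko}, the main term is at least
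\[
\EZ\left[e_0^{j^2}\prod_{i=1}^j(1-e_0^i)^{-2}\right].
\]
For $j=0$ the same bound holds because $\varepsilon_0\lesssim\Lambda$. Sum over $j\le m$, use disjointness, and pass to tangents. Letting first $n$ and then $m$ tend to infinity proves the proposition.
\end{proof}

It remains to bound $\nu_2$. A \emph{square} consists of $Z\in\cZ$, rows $I=\{x_1,x_2\}$ and columns $J=\{y_1,y_2\}$ spanning a $4$-cycle in $V$. We write $\int f=\EZ[\one(\text{square})f]$. For a square, put $X=Z-I+J$. Let $R$ be the set of rows joined in $V$ to both columns in $J$, and let $K$ be the set of columns joined to both rows in $I$. Their densities are $h^*=d(J)$ and $h=d(I)$. For a new row $u$ and column $v$, define
\[
a_1=\Pr(u\in R,\ X-u\in\cL),\qquad b_1=\Pr(v\in K,\ X+v\in\cU).
\]
In Tompkins's families $a_1=0$ and $b_1=h$, while in their duals $a_1=h^*$ and $b_1=0$. A general family may mix these two choices, and we must show that it gains nothing by doing so. Put
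\[
(\sigma,\eta,\mu)=\begin{cases}(1,\ h^*-a_1,\ b_1)&\text{if }a_1\ge b_1,\\(0,\ h-b_1,\ a_1)&\text{otherwise,}\end{cases}
\qquad g=\frac1{(1-d(x_2))(1-d(y_2))}.
\]
Then $\eta\ge0$ and $\mu=\min(a_1,b_1)$, and
\begin{equation}\label{eqSides}
a_1+b_1=\sigma h^*+(1-\sigma)h-\eta+\mu,\qquad(h^*-a_1)(h-b_1)\le5t\eta.
\end{equation}

\begin{lemma}\label{lemSquares}
We have
\[
\nu_2\ge\int g\left(\frac{\sigma}{1-h}+\frac{1-\sigma}{1-h^*}\right)+\frac12\int\eta-O\left(\int\mu+t^{1/2}S\right).
\]
\end{lemma}

\begin{proof}
We begin with an observation about any $2\times2$ block $(I,J)$ of any $Z\in\cZ$.
\begin{itemize}
\item[$(*)$] If $(u,y)$ is a pivot with $y\in J$, then $Z-I+J-u\notin\cL$, unless one of $O(1)$ prescribed pairs is a defect. Each of these pairs depends on at most one element of $I$.
\end{itemize}
Indeed, let $J=\{y,y'\}$ and $Z'=Z-u+y$. Barring such defects, $(I,\{y'\})$ is a block of $Z'$ by Lemma~\ref{lemPivot}(2), and $Z'+y'\in\cU$. Now~\eqref{eqD} gives $Z'-I+y'\notin\cL$.

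For a square, a row $u\notin R$ either has a pivot in $J$, or is bad and null in both columns of $J$. In the first case use $(*)$ and integrate out one element of $I$. In the second, use Lemma~\ref{lemEstimates}(c) and integrate out both. Together with the dual argument, this gives
\begin{equation}\label{eqAB}
a(X)+b(X)\le a_1+b_1+\varepsilon,\qquad\text{where }\varepsilon\ge0,\quad\textstyle\int\varepsilon\lesssim t^{1/2}S.
\end{equation}

Let $\cA=\{Y\in\cM:a(Y)>1/2,\ b(Y)>1/2\}$. For any $k$-set $X$ put
\[
p(X)=\Pr(X-u\notin\cL,\ X+v\notin\cU,\ X-u+v\in\cA),
\]
where $u\in X$ and $v\notin X$ are random. We claim that for squares
\begin{equation}\label{eqP}
p(X)\le(1-h)(1-h^*)+5t\eta+\varepsilon',\qquad\text{where }\varepsilon'\ge0,\quad\textstyle\int\varepsilon'\lesssim t^{1/2}S.
\end{equation}
The pairs with $u\notin R$ and $v\notin K$ give at most the first term. By~\eqref{eqSides}, those with $u\in R$ and $v\in K$ give at most the second. By duality it remains to treat $u\in R$ and $v\notin K$.

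If $v$ is null in both rows of $I$, then it is bad, and we use the dual of Lemma~\ref{lemEstimates}(c), integrating out $J$. Otherwise, say that $(x_1,v)$ is a pivot. Then $(\{x_2,u\},J)$ is a block of $Z'=Z-x_1+v$ with associated set $X-u+v$, barring defects that each depend on at most one of $x_2,u$. These contribute $O(t\delta)$. The event that $N(y_1)>\sqrt t$ in $Z'$ does not depend on $x_2,u,y_2$, so it contributes $O(t^3\cdot t^{-9/4}S)$. In the remaining case, apply $(*)$ at $Z'$. If $a(X-u+v)>1/2$, then a new random row of $Z'$ produces one of the defects in $(*)$ with probability at least $1/2-\sqrt t$. This again contributes $O(t\delta)$, and~\eqref{eqP} follows.

For a square put $X'=Z-x_2+y_2\in\cM$. If $(u,y_2)$ is a pivot, then $X'-u\in\cL$ unless $(Z-u+y_2,X'-u)$ is a defect. At least $1-5t$ of the rows $u$ give such a pivot. Together with the dual statement, this shows that $\int\one(X'\notin\cA)\lesssim t^2\delta$.

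Now read a square backwards from $X$. By~\eqref{eqD} we have $X-y_1\notin\cL$ and $X+x_1\notin\cU$, and also $X-y_1+x_1=X'$. Moreover $X'-y_2\in\cL$ and $X'+x_2\in\cU$. So every nonnegative function $f$ on $k$-sets satisfies
\[
\int\frac{\one(X'\in\cA)f(X)}{a(X')b(X')}\le\E[fp].
\]
Take $f=(1-a-b)_+/\max(p,1/2)$, so that $\E[fp]\le\nu_2$. By~\eqref{eqDegrees}, $1/(a(X')b(X'))\ge g$, and $1\le g\le2$. By~\eqref{eqSides}, \eqref{eqAB} and~\eqref{eqP},
\begin{align*}
f(X)&\ge\frac{1-\sigma h^*-(1-\sigma)h+\eta-\mu-\varepsilon}{(1-h)(1-h^*)+5t\eta+\varepsilon'}\\
&\ge\frac\sigma{1-h}+\frac{1-\sigma}{1-h^*}+\frac\eta2-O(\mu+\varepsilon+\varepsilon').
\end{align*}
Integrating proves the lemma.
\end{proof}

For the next two lemmas put $\gamma=t^{1/6}$.

\begin{lemma}\label{lemConflict}
We have $\int\mu\lesssim\gamma\left(\int\eta+S\right)$.
\end{lemma}

\begin{proof}
Call $u\in R$ \emph{thin} if $d(I+u)\le t^{8/3}$, and call $v\in K$ \emph{thin} if $d(J+v)\le t^{8/3}$. Let $a_2\le a_1$ and $b_2\le b_1$ be the contributions of thin elements. By Lemma~\ref{lemEstimates}(d),
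\[
\int(a_1-a_2)\le\EZ\bigl[d(I+u)^2\one(d(I+u)>t^{8/3})\bigr]\lesssim tS,
\]
and likewise $\int(b_1-b_2)\lesssim tS$.

If $X\in\cZ$, then $(X,X+x_1)$ is a defect. Since $\mu\le5t$, these squares contribute at most $5t\delta$. Squares with $\min(h,h^*)<t^2/2$ contribute $O(t^2S)$ by~\eqref{eqPsi}. Among the others, those with $\max(a_1,b_1)\le\gamma t^2$ have $\eta\ge t^2/4$, and hence $\mu\le4\gamma\eta$.

By duality we may now assume that $X\in\cM$ and $b_1>\gamma t^2$. If $b_2<\gamma t^2/2$, then $\mu\le2(b_1-b_2)$. Suppose that $b_2\ge\gamma t^2/2$. Let $\xi$ be the probability that $u\in R$ and $v\in K$ are thin, $(u,v)$ is a pivot, $X-u\in\cL$ and $X+v\in\cU$. For a thin $u$, the columns $v\in K$ with $(u,v)$ null have density at most $t^{8/3}\le\gamma t^2/4$. Hence
\[
\mu\le(a_1-a_2)+\frac{4\xi}{\gamma t^2}.
\]
It is therefore enough to prove that $\int\one(X\in\cM)\xi\lesssim t^{7/3}S$.

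On the event in question, $Y=X-u+v$ lies in $\cZ$ by~\eqref{eqD}. Put $Z'=Z-u+v\in\cZ$, so that $Y=Z'-I+J$. By Lemma~\ref{lemPivot}(1), we may assume that $(I,J)$ is a block of $Z'$, and we may also assume that $Z'-x_2\in\cL$. Indeed, each defect excluded here is independent of some element of $J$. That element is a common neighbour of $I+u$, so integrating it out gives a factor $t^{8/3}$. By~\eqref{eqD} we now have $Y+x_1=Z'-x_2+J\notin\cU$, so $(Y,Y+x_1)$ is a defect.

In $Z'$, the column $u$ is null in both rows of $I$, and the row $v$ is null in both columns of $J$. If $N(I)\le t^{3/2}$ and $N(J)\le t^{3/2}$ in $Z'$, then integrating out $u,v$ with $Z'$ fixed bounds the probability by $t^3\delta$. The event that $N(I)>t^{3/2}$ in $Z'$ has probability $O(t^{-3}S)$ by Lemma~\ref{lemEstimates}(e), and does not depend on $J$. Since $u$ is thin, integrating out $J$ with $Z$ fixed gives a factor $t^{16/3}$. The event that $N(J)>t^{3/2}$ is dual. The total is $O(t^{7/3}S)$, as required.
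\end{proof}

\begin{lemma}\label{lemConstant}
There is a function $\bar\sigma\colon\cZ\to\{0,1\}$ such that
\[
\int|\sigma-\bar\sigma(Z)|\,|h-h^*|\lesssim\gamma\left(\int(\eta+\mu)+S\right).
\]
\end{lemma}

\begin{proof}
We work with a fixed $Z$, so that $\int$ refers only to its squares, and average over $Z$ at the end. Let $\mathcal E$ be the probability that $x_1,x_2,x_3,y_1,y_2$ span a $K_{3,2}$ in $V$ and
\[
\sigma(\{x_1,x_2\},J)\ne\sigma(\{x_1,x_3\},J),
\]
plus the dual probability. Suppose that these two values are $1$ and $0$, in this order, and let $B=Z-x_1-x_2-x_3+J$. If $B\notin\cL$, then $x_3$ is counted by $\eta$ for the first square. If $B\in\cL$, then $x_2$ is counted by $\mu$ for the second. Thus $\mathcal E\lesssim\int(\eta+\mu)$.

We use the following fact. A symmetric $\{0,1\}$-valued function $f$ of two independent, identically distributed variables differs from its majority value with probability at most $2\Pr(f(z_1,z_2)\ne f(z_1,z_3))$. To see this, resample the two arguments one after the other.

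Let $\pi(I)$ be the majority value of $\sigma(I,\cdot)$ on $K\times K$, and put $w_1=\int|\sigma-\pi|$. Apply the fact on $K$ when $h\ge t^2/2$, and use $h^2\le(h-t^2)^2$ otherwise. This gives
\[
w_1\lesssim t^{-2}\mathcal E+\Psi.
\]

Suppose that $\pi(x_1,x_2)\ne\pi(x_1,x_3)$, and let $J$ be a pair of common neighbours of $x_1,x_2,x_3$. Then either the two corresponding values of $\sigma$ differ, or one of them differs from $\pi$. Therefore
\begin{align*}
\E\bigl[d(x_1,x_2,x_3)^2\,\one(\pi(x_1,x_2)\ne\pi(x_1,x_3))\bigr]&\le\mathcal E+2\int|\sigma-\pi|\,h^*\\
&\lesssim\mathcal E+t^2w_1+t\Psi.
\end{align*}
In the last step we used that $(h^*)^3\le20t(h^*-t^2)^2$ when $h^*>2t^2$. By Lemma~\ref{lemEstimates}(d), the event $d(x_1,x_2,x_3)<t^3/2$ has probability $O(t^{-5}\Psi)$. Let $\bar\sigma$ be the majority value of $\pi$. A second application of the fact gives
\[
\Pr(\pi\ne\bar\sigma)\lesssim t^{-6}(\mathcal E+t\Psi).
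\]
Since $h^2\le2t^4+2(h-t^2)^2$, it follows that $w=\int|\sigma-\bar\sigma|$ satisfies $t^2w\lesssim\mathcal E+t\Psi$.

Finally, if $|h-t^2|>\gamma t^2$, then $h^2|h-t^2|\lesssim t(h-t^2)^2$. So
\[
\int|\sigma-\bar\sigma|\,|h-t^2|\lesssim\gamma t^2w+t\Psi,
\]
and the same holds with $h^*$ in place of $h$. Adding these two bounds proves the lemma.
\end{proof}

\begin{proposition}\label{propSquares}
We have $\nu_2\ge\EZ[\ell_{G_2}(e_0)+\Psi]-O(t^{1/6}S)$.
\end{proposition}

\begin{proof}
Replace $\sigma$ by $\bar\sigma$ in Lemma~\ref{lemSquares}. By Lemmas~\ref{lemConflict} and~\ref{lemConstant}, the total error is $O(\gamma(\int\eta+S))$. For small $t$, the part involving $\eta$ is absorbed by $\frac12\int\eta$. For each $Z$ we are left with the integral over its squares of either $g/(1-h)$ or $g/(1-h^*)$. Expand this in geometric series. The constant term is the density of $4$-cycles, which equals $t^4+4t^3(e_0-t)+\Psi$. Every other term is the density of a graph in which $x_2$ is adjacent to all column vertices. By Lemma~\ref{lemSidorenko}, these terms sum to at least $G_2(e_0)-e_0^4$, which we bound by its tangent.
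\end{proof}

We can now finish the proof. Put $G=G_1+G_2$, so that $\nu_t=G(t)\Delta(t)$. Define $s$ and $c$ by
\[
G(t)-st+cH(t)=0,\qquad G'(t)-s+cH'(t)=0.
\]
Then $\ell_G(z)-sz+c\,\ell_H(z)$ vanishes identically, and $\nu_t=s\tau_t-c$. As $t\to0$, we have $c=2t^3+O(t^4)$ and $s=3t^2+O(t^3)$, so both are positive. Combine~\eqref{eqSplit} with Propositions~\ref{propPaths} and~\ref{propSquares}, add $c$ times Proposition~\ref{propMass}, and recall that $\tau=\EZ e$. The tangent terms cancel, leaving
\[
\nu-s\tau+c\ge\frac\delta2+\EZ(\Phi+\Psi)-(s-3t^2)\,\EZ(e-e_0)-O(t^{1/6}S).
\]
By Lemma~\ref{lemEstimates}(a), the third term is $O(tS)$. Hence, if $t_0$ is small enough,
\begin{equation}\label{eqStability}
\nu-\nu_t\ge s(\tau-\tau_t)+\frac S3-o(1).
\end{equation}
Since $S\ge0$, this proves Theorem~\ref{thmMain}.

\section{Proof of Theorem~\ref{thmEquality}}

First let $t=1/q$ with $q$ a prime power, and take the random family of Tompkins described in the introduction. It is diamond-free~\cite{Tompkins}. Indeed, if $B$ is independent and $B+x$, $B+y$ are dependent, then $B+x+y$ has rank $k-1$. By the count of matrices of given rank used in~\cite{Tompkins}, the expected densities of its layers tend to
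\[
\frac{\Delta(t)}{1-t},\qquad1-\Delta(t),\qquad1-\frac{t^2\Delta(t)}{(1-t)^2(1-t^2)}.
\]
A chain meets the family three times precisely when its $(k-1)$-set is independent, the next label lies in the span of that set, and the following label does not. So $\E\tau\to\tau_t$. Comparing with the sum of the three densities gives $\E\nu\to\nu_t$.

The $(k+1)$-sets of two independent random chains share $(1/4+o(1))n$ elements with high probability, and the labels of these elements are linearly independent with high probability. Given such labels, the ranks along the two chains are independent, with laws that do not depend on the values of the labels. Hence $\tau$ and $\nu$ have variance $o(1)$, and suitable labellings give the required sequence.

Conversely, suppose that $\tau\to\tau_t$ and $\nu\to\nu_t$. Then $S\to0$ by~\eqref{eqStability}. Choose a uniform $(k-4)$-set $T$ and independent random elements $v_1,v_2,\dots$ outside it. For each $A\subset\mathbb N$ of size $3$, $4$ or $5$, record whether $T\cup\{v_i:i\in A\}\in\cF$. Along a subsequence this random record converges in distribution. In the limit, call a $4$-set a \emph{base} if it is recorded as lying outside $\cF$, and use the terms null, pivot, block and defect as before.

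Almost surely,~\eqref{eqD} holds and there are no defects, since $\delta\to0$. So Lemma~\ref{lemPivot} holds without exceptions. By~\eqref{eqPsi} and Lemma~\ref{lemEstimates}(b) and (d), we have $\EZ(N(x_1,\dots,x_i)-t^i)^2\to0$ for $1\le i\le4$. In the limit, the frequency of null columns among the first $m$ therefore has mean square error $O(1/m)$, and so it converges almost surely. That is, for every base $Z$ and nonempty $I\subseteq Z$,
\begin{equation}\label{eqFlats}
\{y\in\mathbb N:(I,\{y\})\text{ is a block of }Z\}\quad\text{has natural density }t^{|I|}.
\end{equation}
The density of $\cZ$ is at least $\tau$, so a base exists with positive probability. Fix an outcome with all these properties.

\begin{lemma}\label{lemMatroid}
The bases are those of a matroid of rank $4$ on $\mathbb N$, in which every flat of rank $4-i$ has density $t^i$.
\end{lemma}

\begin{proof}
For a proper subset $A$ of a base $Z$, let $\cl(A)$ consist of $A$ and the columns $y$ such that $(Z\setminus A,\{y\})$ is a block. We claim that for $y\notin A$,
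\[
y\in\cl(A)\quad\Longleftrightarrow\quad A+y\text{ lies in no base}.
\]
If $y\notin\cl(A)$, then either $y\in Z$, or a pivot gives a base containing $A+y$. Conversely, suppose that $y\in\cl(A)$ and that some base $Z'$ contains $A+y$. Put $i=4-|A|$. Replace the elements of $Z\setminus A$ and of $Z'\setminus A$, one at a time, by the same new elements $w_1,\dots,w_i$, keeping both sets bases and replacing $y$ last. This is possible because, by~\eqref{eqFlats}, each step excludes a set of upper density at most $2t$. By Lemma~\ref{lemPivot}(1), $(\{w_1,\dots,w_i\},\{y\})$ is a block of the final base. But $A+w_1+\dots+w_{i-1}+y$ is a base, a contradiction. This proves the claim, and shows that $\cl(A)$ does not depend on $Z$.

Suppose that the exchange axiom fails for bases $Z,Z'$ and $x\in Z\setminus Z'$. Then $Z'\subseteq\cl(Z-x)$. Among the triples $A$ such that $A+x$ is a base and $Z'\subseteq\cl(A)$, choose one with $|A\cap Z'|$ largest. Take $y\in Z'\setminus A$. By the claim, $y\notin\cl(A\cap Z')$, so the base $A+x$ has a pivot $(u,y)$ with $u\notin Z'$. Since $y\in\cl(A)$, we have $u\ne x$. Apply Lemma~\ref{lemPivot}(2) to the block $(\{x\},Z'\setminus A)$. It gives $Z'\subseteq\cl(A-u+y)$, which contradicts the choice of $A$.

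So the bases define a matroid. By the claim, $\cl$ is its closure operator on independent sets of size at most $3$, and~\eqref{eqFlats} gives the densities.
\end{proof}

Put $q=1/t$. The loops of this matroid have density $t^4$, and every parallel class has density $t^3-t^4$. Thus the number of points in a flat of rank $j$ is
\[
\frac{t^{4-j}-t^4}{t^3-t^4}=1+q+\dots+q^{j-1}.
\]
In particular, $q$ is an integer, and $q\ge2$. Within a plane, each point lies on $q+1$ lines. If the point is not on a given line of that plane, then all $q+1$ lines through it meet the given line. Hence any two coplanar lines meet, and the points and lines form a three-dimensional projective space of order $q$. By the Veblen--Young theorem~\cite{VeblenYoung}, such a space is coordinatized by a division ring, here with $q$ elements. So $q$ is a prime power, which proves Theorem~\ref{thmEquality}.

\begin{proof}[Proof of Corollary~\ref{corAlgebraic}]
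By Theorems~\ref{thmMain} and~\ref{thmEquality}, the points $(\tau_{1/q},\nu_{1/q})$ lie on the boundary of the set in question for all large prime powers $q$. If the set were semialgebraic, some nonzero polynomial $P$ would vanish at all of them. The function $P(t\Delta(t),G(t)\Delta(t))$ is analytic for $|t|<1$ and its zeros would accumulate at $0$, so it would vanish identically. As $G(t)/t$ is a nonconstant rational function, $\Delta$ would be algebraic. But $0<\Delta(t)\le m!\,(1-t)^m$ for all $m$ and all $t\in(0,1)$, and no algebraic function tends to zero so quickly as $t\to1$.
\end{proof}

\begin{remark}
Inequality~\eqref{eqStability} bounds $s\tau-\nu$ from above for every diamond-free three-layer family, whatever its value of $\tau$. The unweighted three-layer problem is the case $s=1$. Our argument reaches only small $s$, because it needs the error terms, which carry a factor $t^{1/6}$, to be smaller than the slack. Whether the family over $\F_4$ is optimal remains open.
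\end{remark}

\section{Use of automated tools}

This manuscript, including its proofs, was produced by an AI system. No step depends on a computer calculation. The arguments have not been checked by a human referee.

\end{document}
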